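\documentclass[a4paper,11pt,headings=small,abstract]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\sco}{\mathfrak s}
\newcommand{\uT}{\underline T}
\newcommand{\oT}{\overline T}
\newcommand{\oD}{\overline D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\KL}{KL}

\title{Exact minimax rates for denoising reflected diffusion models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Denoising reflected diffusion models produce samples in a bounded domain of $\R^d$ by reversing a reflected noising process along a learned score. Holk, Strauch and Trottner proved that they attain the total variation rate $n^{-s/(2s+d)}$ up to a polylogarithmic factor, for densities of integer Sobolev smoothness $s>d/2$ that are bounded away from zero and constant near the boundary. We show that denoising score matching over sparse ReLU networks of constant depth attains this rate exactly, for every real $s>0$ and with no condition at the boundary. If a ridge penalty is added to the loss and one accept/reject step to the sampler, the exact rate holds on the whole Sobolev ball, including densities that vanish. A penalty on the network size makes both results adaptive to $s$.
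\end{abstract}

\section{Introduction}
Diffusion models \cite{song21} learn to sample from an unknown distribution by reversing a process that turns data into noise. The reversed dynamics depend on the data through the score, which is fitted by denoising score matching \cite{vincent11} over a class of neural networks. For data in a bounded domain $D\subset\R^d$, it was proposed in \cite{lou23,fishman23} to reflect both processes at the boundary. We ask whether the resulting denoising reflected diffusion models (DRDMs) use $n$ training samples as efficiently as the best density estimators, whose total variation risk at smoothness $s$ is of order $n^{-s/(2s+d)}$.

\paragraph{Related work}
The closest result is that of Holk, Strauch and Trottner \cite{holk24}. On a smooth convex domain they obtain the rate
\[
n^{-\frac{s}{2s+d}}(\log n)^3(\log\log n)^{1/2}
\]
under three conditions on the data density $p_0$:
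\begin{enumerate}[label=(\roman*)]
\item $p_0\in H^s(D)$ for an integer $s>d/2$;
\item $p_0$ is constant near $\partial D$;
\item $p_0$ is bounded away from zero.
\end{enumerate}
They leave the removal of (iii) as an open problem. Their later paper \cite{holk26} gives Wasserstein rates, with an arbitrarily small polynomial loss, for data on a linear subspace in a cube.

For unconstrained models, the theory starts with \cite{oko23}; see also \cite{yakovlev25}. Hölder densities on a cube that are bounded below are treated in \cite{fan25,gao26} without extra smoothness at the boundary. All of these network results lose logarithmic factors. The exact rate is known for densities bounded above and below when the score is estimated by explicit kernel-type formulae \cite{dou24} or, on the torus, by trigonometric polynomials \cite{miyatake26}. Without a lower bound on $p_0$, total variation rates are known up to logarithmic factors for $s\le2$, both for kernel estimators \cite{zhang24} and for networks \cite{fu25,gao26}. We know of no diffusion model, reflected or not, for which the exact rate has been proved with a score trained over a neural network class. Nor do we know of one shown to be nearly optimal in total variation on a full Sobolev ball with $s>2$.

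\paragraph{Our contribution}
We work on an arbitrary smooth bounded connected domain and with balls in $B^s_{2,\infty}(D)\supset H^s(D)$, for any real $s>0$.
\begin{itemize}
\item If $p_0$ is bounded away from zero, the loss and the sampler of \cite{holk24} achieve
\[
\E\big[\TV(p_0,\hat p)^2\big]\lesssim n^{-\frac{2s}{2s+d}}.
\]
The networks have constant depth and $O(n^{d/(2s+d)}/\log n)$ nonzero parameters, all in $[-1,1]$. No bound on their output is imposed.
\item The same rate holds with no lower bound on $p_0$ if we add a ridge penalty to the loss and an accept/reject step to the sampler. On average, at most two backward runs are needed per sample.
\item In both cases a penalty on the network size gives this rate without knowledge of $s$.
\item For $s>2$ and no lower bound, the usual error decomposition for the unmodified model cannot give the optimal exponent, whatever the score estimator.
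\end{itemize}

The proof has three ingredients.
\begin{enumerate}
\item The excess denoising loss satisfies an exponential moment inequality like that of a log-likelihood ratio. This replaces the Bernstein argument of \cite{oko23,holk24}, whose constant grows with $n$. The link between this loss and the likelihood is known \cite{song21ml}, and the passage from exponential moments to risk bounds is that of \cite{barron91,zhang06}.
\item A network of constant depth can store of order $\log n$ bits in each weight, which cancels the logarithm in its entropy. This is a form of bit extraction \cite{bartlett98}, used for Sobolev approximation in \cite{siegel23} and to remove logarithms in regression in \cite{ou24}. We apply it to the Neumann heat flow, whose boundary layer is resolved on an anisotropic mesh.
\item The ridge penalty amounts to mixing the data with the uniform law, a classical device in density estimation \cite{yang99}. The sampler removes the uniform component again by means of its own Girsanov weight. Tracking likelihood ratios along a backward run has been used for guidance in \cite{koulischer24,skreta25}.
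\end{enumerate}

\paragraph{Organisation of the paper}
Section \ref{sec:setting} fixes the model. Section \ref{sec:main} states the main result and proves it in four parts: an error decomposition, an oracle inequality, an approximation theorem, and their combination. Section \ref{sec:discussion} describes what remains open. The appendices contain the lower bound, the parabolic estimates and the network constructions.

\paragraph{Notation}
We write $|D|$ for the volume of $D$, $\mu$ for the uniform law on $D$, $\|\cdot\|$ for the norm of $L^2(D)$, and $D_\rho=\{x\in D:\operatorname{dist}(x,\partial D)>\rho\}$. Laws and their densities are identified. Constants, including those in $\lesssim$, may depend on the parameters $D,f,s,R,\alpha,\gamma$ introduced below and on fixed exponents and orders of differentiation. They never depend on $n$ or $p_0$, and neither does the meaning of ``$n$ large''.

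The space $B^s_{2,\infty}(D)$ consists of the restrictions of those $\phi\in L^2(\R^d)$ whose dyadic frequency components $\phi_j$ satisfy $\sup_{j\ge0}2^{js}\|\phi_j\|_{L^2(\R^d)}<\infty$, and it carries the quotient norm. Each element of a fixed ball can therefore be written as
\begin{equation}\label{eq:LP}
\sum_{j\ge0}g_j,\qquad g_j\in C^\infty(\oD),\qquad \|g_j\|_{H^k(D)}\lesssim2^{j(k-s)}\quad\text{for every }k\ge0.
\end{equation}

\section{Theoretical background}\label{sec:setting}
\paragraph{Reflected diffusions}
Let $D$ be bounded, open and connected with $C^\infty$ boundary, and let $f\in C^\infty(\oD)$ satisfy $f\ge f_{\min}>0$. As in \cite{holk24}, the forward process solves
\begin{equation}\label{eq:forward}
\mathrm dX_t=\nabla f(X_t)\dd t+\sqrt{2f(X_t)}\dd W_t+\nu(X_t)\dd\ell_t,
\end{equation}
where $\nu$ is $f$ times the inward unit normal and $\ell$ is the boundary local time. Its generator is $\mathcal A=\nabla\cdot f\nabla$ with Neumann boundary condition.

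We use the following standard facts \cite{lions84,ito92,lionsmagenes}. Equation \eqref{eq:forward} has a pathwise unique strong solution. Its transition densities $q_t(x,y)$ are symmetric, smooth and strictly positive on $(0,\infty)\times\oD\times\oD$, and they solve the Neumann problem for $\partial_t-\mathcal A$. The semigroup $Q_t=\e^{t\mathcal A}$ is self-adjoint and contractive on $L^2(D)$, with spectral gap $\lambda_1>0$. Elliptic regularity and the spectral theorem give
\begin{equation}\label{eq:smooth}
\|Q_tg\|_{H^k(D)}\lesssim(t\wedge1)^{-k/2}\|g\|,\qquad k\ge0,\ t>0.
\end{equation}
Taking $k=d+2$ and using the Sobolev embedding, we get
\begin{equation}\label{eq:crude}
\|Q_tg\|_{C^2(\oD)}\lesssim n^{d+2}\|g\|,\qquad t\ge n^{-2}/2.
\end{equation}
For a probability measure $\pi$ on $\oD$ we put $\pi_t=\int q_t(x,\cdot)\,\pi(\mathrm dx)$. In particular, $p_t=Q_tp_0$.

\paragraph{Neural network classes}
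Let $\sigma(x)=x\vee0$ act coordinatewise and put $\sigma_b(x)=\sigma(x-b)$. A network of depth $L$ is a map
\[
\varphi=A_L\sigma_{b_L}A_{L-1}\cdots A_1\sigma_{b_1}A_0
\]
with matrices $A_i$ and vectors $b_i$, whose entries are its parameters. The class $\Phi(L,S)$ consists of all networks $\R^{d+1}\to\R^d$ of depth $L$ with hidden widths $S$ and at most $S$ nonzero parameters, all in $[-1,1]$. The width restriction loses nothing, since neurons without outgoing weights can be deleted.

\section{Generative modelling with reflected diffusions}\label{sec:main}
Let $X_{0,1},\dots,X_{0,n}$ be i.i.d.\ with a density $p_0$ in
\[
\mathcal P(s,R,\alpha)=\big\{p\text{ a probability density on }D:\ \|p\|_{B^s_{2,\infty}(D)}\le R,\ p\ge\alpha\big\}.
\]
Set $\uT=n^{-2}$, $\oT=1+\lambda_1^{-1}\log n$ and $T=\oT-\uT$. The denoising loss of a vector field $\sco$ is
\[
L_\sco(x)=\int_{\uT}^{\oT}\!\!\int_D|\sco(y,t)-\nabla_y\log q_t(x,y)|^2q_t(x,y)\dd y\dd t.
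\]
For $\gamma\in[0,1)$ we minimise
\begin{equation}\label{eq:loss}
\mathcal L_n(\sco)=\frac{1-\gamma}{n}\sum_{i=1}^nL_\sco(X_{0,i})+\frac{\gamma}{|D|}\int_{\uT}^{\oT}\!\!\int_D|\sco(y,t)|^2\dd y\dd t.
\end{equation}
Over $\Phi(L,S)$ a measurable minimiser exists, by compactness of the parameter set.

To sample, start from $\overline X_0\sim\mu$, write $\sco_t=\sco(\overline X_t,\oT-t)$, and run
\begin{equation}\label{eq:backward}
\mathrm d\overline X_t=\big(\nabla f(\overline X_t)+2f(\overline X_t)\sco_t\big)\dd t+\sqrt{2f(\overline X_t)}\dd\overline W_t+\nu(\overline X_t)\dd\overline\ell_t,\qquad t\in[0,T].
\end{equation}
Accept $\overline X_T$ with probability $(1-\gamma/Z)_+$, where
\begin{equation}\label{eq:weight}
Z=\exp\Big(\int_0^T\sqrt{2f(\overline X_t)}\,\sco_t\cdot\mathrm d\overline W_t+\int_0^Tf(\overline X_t)|\sco_t|^2\dd t\Big),
\end{equation}
and otherwise start an independent run. Let $\hat p^{\,\sco}$ be the law of the output. For $\gamma=0$ there is no penalty and every run is accepted, so we recover the procedure of \cite{holk24}.

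\begin{theorem}\label{theo:main}
Let $s,R>0$, $\alpha\ge0$ and $\gamma\in[0,1)$ satisfy $\alpha+\gamma>0$.
\begin{enumerate}[label=(\roman*)]
\item There are constants $L\in\N$ and $c>0$ such that, with $S=\lceil c\,n^{d/(2s+d)}/\log n\rceil$, any measurable minimiser $\hat\sco$ of $\mathcal L_n$ over $\Phi(L,S)$ satisfies, for $n$ large,
\begin{equation}\label{eq:rate}
\sup_{p_0\in\mathcal P(s,R,\alpha)}\E\big[\TV(p_0,\hat p^{\,\hat\sco})^2\big]\lesssim n^{-\frac{2s}{2s+d}}.
\end{equation}
\item There is a constant $c_{\mathrm{pen}}$, depending only on $D$ and $f$, such that \eqref{eq:rate} also holds when $\hat\sco$ is obtained by minimising
\[
\mathcal L_n(\sco)+c_{\mathrm{pen}}\frac{LS\log n}{n}\qquad\text{over }1\le L,S\le n\text{ and }\sco\in\Phi(L,S).
\]
\end{enumerate}
In both cases each run is accepted with probability at least $1-\gamma$.
\end{theorem}

The choice $\gamma=0$, $\alpha>0$ covers every density allowed in \cite{holk24}. The choice $\gamma=1/2$, $\alpha=0$ covers all densities in the ball, and the procedure in (ii) then uses no information about $p_0$. The rate cannot be improved: for $\alpha<1/|D|$ and $R$ large, the classical minimax lower bound for the expected total variation distance is of order $n^{-s/(2s+d)}$ \cite{yang99}.

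The analysis in \cite{oko23,holk24} bounds the error by the early stopping bias plus the root of the integrated score error. The next result, proved in Appendix \ref{app:lower}, explains why we leave this route when $\alpha=0$.

\begin{proposition}\label{prop:lower}
Let $s>2$ and let $R$ be large enough. For $n$ large, any choice of $\uT\in(0,1]$ and any estimator $\hat\sco$ with values in the bounded measurable vector fields,
\[
\sup_{p_0\in\mathcal P(s,R,0)}\bigg\{\TV(p_0,p_{\uT})+\Big(\E\int_{\uT}^{\oT}\!\!\int_D|\hat\sco-\nabla\log p_t|^2p_t\dd x\dd t\Big)^{1/2}\bigg\}\gtrsim n^{-a},
\]
where $a=\max\{\frac{2}{4+d},\frac{s}{2s+2d}\}<\frac{s}{2s+d}$.
\end{proposition}

For the proof of Theorem \ref{theo:main} we put
\[
\bar p_t=(1-\gamma)p_t+\frac\gamma{|D|},\qquad \sco^\circ=\nabla\log\bar p_t,\qquad \mathcal R(\sco)=\int_{\uT}^{\oT}\!\!\int_D|\sco-\sco^\circ|^2\bar p_t\dd x\dd t.
\]
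Then $\bar p_t=Q_t\bar p_0\ge2\beta$, where $2\beta=(1-\gamma)\alpha+\gamma/|D|>0$. We also fix
\[
J=\Big\lfloor\frac{\log_2n}{2s+d}\Big\rfloor,\qquad h=2^{-J},\qquad \kappa=\frac1{4s+2d},\qquad\theta=\frac\kappa3,
\]
so that $n^{-1/(2s+d)}\le h<2n^{-1/(2s+d)}$.

\subsection{Error decomposition}\label{subsec:decomp}
We realise all processes on one probability space. Under $\bP$, let $(Y_t)_{t\le T}$ solve \eqref{eq:forward} with $Y_0\sim\mu$, and let $M_t=\int_0^t\sqrt{2f(Y_r)}\dd W_r$. For a bounded vector field $v$ write $v_t=v(Y_t,\oT-t)$ and
\[
\mathcal E(v)=\exp\Big(\int_0^Tv_t\cdot\mathrm dM_t-\int_0^Tf(Y_t)|v_t|^2\dd t\Big).
\]
By Girsanov's theorem and uniqueness for \eqref{eq:forward}, the solution of \eqref{eq:backward} has the law of $Y$ under $\mathcal E(\sco)\bP$, and the weight \eqref{eq:weight} corresponds to $\mathcal E(\sco)$.

Let $\pi$ be a probability measure on $\oD$. The function $(y,t)\mapsto\pi_{\oT-t}(y)$ is smooth, positive, annihilated by $\partial_t+\mathcal A$, and satisfies the Neumann condition. By Itô's formula, $\pi_{\oT-t}(Y_t)$ is a martingale and
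\begin{equation}\label{eq:Zpi}
Z^\pi:=|D|\,\pi_{\uT}(Y_T)=|D|\,\pi_{\oT}(Y_0)\,\mathcal E(\nabla\log\pi).
\end{equation}
Put $\bP^\pi=Z^\pi\bP$. These measures are equivalent, they depend linearly on $\pi$, and $\bP^\mu=\bP$. Under $\bP^\pi$, the variable $Y_t$ has density $\pi_{\oT-t}$, and $M$ minus $\int2f(Y_t)(\nabla\log\pi)_t\dd t$ is a martingale.

We abbreviate $\overline\bP=\bP^{\bar p_0}$ and write $\overline M=M-\int2f(Y_t)\sco_t^\circ\dd t$ for the corresponding martingale. With $w=\sco-\sco^\circ$, define
\[
V_\sco=\int_0^T|w_t|^2\dd t,\qquad\Delta(\sco)=\overline\bE[V_\sco\wedge1].
\]
Thus $\mathcal R(\sco)=\overline\bE[V_\sco]$, and $\Delta$ is a truncated score error.

\begin{lemma}\label{lem:decomp}
For every bounded $\sco$, a run is accepted with probability at least $1-\gamma$, and
\[
\TV(p_0,\hat p^{\,\sco})\lesssim h^s+\Delta(\sco)^{1/2}.
\]
\end{lemma}
\begin{proof}
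Write $\mathcal E=\mathcal E(\sco)$. The acceptance probability is $a=\bE(\mathcal E-\gamma)_+\ge\bE\mathcal E-\gamma=1-\gamma$, and an accepted run has $\bP$-density $(\mathcal E-\gamma)_+/a$. By linearity, $(Z^{\bar p_0}-\gamma)_+=(1-\gamma)Z^{p_0}$. Since $Y_T\sim p_{\uT}$ under $\bP^{p_0}$,
\[
\TV(p_{\uT},\hat p^{\,\sco})\le\bE\Big(\frac{(\mathcal E-\gamma)_+}{a}-Z^{p_0}\Big)_+\le\frac{\bE(\mathcal E-Z^{\bar p_0})_+}{1-\gamma}=\frac{\TV(\mathcal E\bP,\overline\bP)}{1-\gamma}.
\]

Let $\mathbf Q=|D|\bar p_{\oT}(Y_0)\,\mathcal E\bP$. The spectral gap gives $\TV(\mathcal E\bP,\mathbf Q)=\TV(\mu,\bar p_{\oT})\lesssim\e^{-\lambda_1\oT}\le1/n$. By \eqref{eq:Zpi},
\[
\frac{\mathrm d\mathbf Q}{\mathrm d\overline\bP}=\exp\big(U_T-\tfrac12\langle U\rangle_T\big),\qquad U=\int w_t\cdot\mathrm d\overline M_t.
\]
Let $\tau=T\wedge\inf\{t:\int_0^t|w_r|^2\dd r>1\}$. Then $\langle U\rangle_\tau\le2\|f\|_\infty(V_\sco\wedge1)$, and $\tau=T$ on $\{V_\sco\le1\}$. Using $(1-z)_+\le1\wedge|\log z|$, we find
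\[
\TV(\mathbf Q,\overline\bP)\le\overline\bP(V_\sco>1)+\overline\bE|U_\tau|+\tfrac12\overline\bE\langle U\rangle_\tau\lesssim\Delta(\sco)^{1/2}.
\]

It remains to bound the early stopping error. Expand $p_0$ as in \eqref{eq:LP} and let $g=\sum_{j\le J}g_j$. Then $\|p_0-g\|\lesssim h^s$ and $\|g\|_{H^1}\lesssim h^{-1}$. The spectral theorem gives $\|Q_tg-g\|\lesssim\sqrt t\,\|g\|_{H^1}$. Hence $\|p_{\uT}-p_0\|\lesssim h^s+(nh)^{-1}\lesssim h^s$.
\end{proof}

\subsection{Score matching error}
Since $\int_Dq_t(x,y)\dd x=1$, we have $\int_D\nabla_yq_t(x,y)\dd x=0$. So the penalty in \eqref{eq:loss} equals $\gamma\int L_\sco\dd\mu$ up to a term that does not depend on $\sco$. Therefore
\[
\mathcal L_n(\sco)-\mathcal L_n(\sco^\circ)=\frac1n\sum_{i=1}^n\mathsf d_\sco(X_{0,i}),\qquad \mathsf d_\sco(x)=\int(L_\sco-L_{\sco^\circ})\dd\big((1-\gamma)\delta_x+\gamma\mu\big).
\]

\begin{lemma}\label{lem:exp}
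Let $\eta=f_{\min}/4$ and $c_1=(1-\e^{-\eta})/2$. For every bounded $\sco$,
\[
\E\big[\mathsf d_\sco(X_{0,1})\big]=\mathcal R(\sco),\qquad\E\exp\big(-\eta\,\mathsf d_\sco(X_{0,1})\big)\le\exp\big(-c_1\Delta(\sco)\big).
\]
\end{lemma}
\begin{proof}
Let $I=\int_0^Tf(Y_t)^{-1}w_t\cdot\mathrm d\overline M_t$, so that $\langle I\rangle\le2V_\sco/f_{\min}$. Under $\bP^{\delta_x}$, the process $\overline M$ has drift $2f(\nabla\log q(x,\cdot)-\sco^\circ)$. Thus
\[
\bE^{\delta_x}[I]=2\int_{\uT}^{\oT}\!\!\int_Dw\cdot\big(\nabla_y\log q_t(x,y)-\sco^\circ\big)q_t(x,y)\dd y\dd t.
\]
Expanding the square in $L_\sco$ shows that $L_\sco(x)-L_{\sco^\circ}(x)=\bE^{\delta_x}[V_\sco-I]$. So $\mathsf d_\sco(x)$ is the mean of $V_\sco-I$ under $\bP^{(1-\gamma)\delta_x+\gamma\mu}$. The average of these measures over $x\sim p_0$ is $\overline\bP$, and $\overline\bE[I]=0$. This proves the first claim.

By the inequalities of Jensen and Cauchy--Schwarz,
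\[
\E\,\e^{-\eta\mathsf d_\sco(X_{0,1})}\le\overline\bE\,\e^{\eta I-\eta V_\sco}
\le\big(\overline\bE\,\e^{2\eta I-2\eta^2\langle I\rangle}\big)^{1/2}\big(\overline\bE\,\e^{2\eta^2\langle I\rangle-2\eta V_\sco}\big)^{1/2}
\le\big(\overline\bE\,\e^{-\eta V_\sco}\big)^{1/2}.
\]
In the last step, the first factor is the mean of an exponential martingale, and $2\eta^2\langle I\rangle\le\eta V_\sco$. Finally, $\e^{-\eta v}\le1-2c_1(v\wedge1)$ for $v\ge0$.
\end{proof}

\begin{theorem}\label{theo:oracle}
There is a constant $c_{\mathrm{pen}}\ge1$, depending only on $D$ and $f$, with the following property. Let $n\ge2$, let $\mathcal I\subset\{1,\dots,n\}^2$ be nonempty, and put $\operatorname{pen}(L,S)=c_{\mathrm{pen}}LS\log n/n$. If $(\hat L,\hat S,\hat\sco)$ minimises $\mathcal L_n(\sco)+\operatorname{pen}(L,S)$ over $(L,S)\in\mathcal I$ and $\sco\in\Phi(L,S)$, then
\[
\E[\Delta(\hat\sco)]\lesssim\min_{(L,S)\in\mathcal I}\Big\{\inf_{\sco\in\Phi(L,S)}\mathcal R(\sco)+\frac{LS\log n}{n}\Big\}.
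\]
\end{theorem}
\begin{proof}
In this proof, $C$ and $C_1$ depend only on $D$ and $f$, and $\|\cdot\|_\infty$ is the supremum norm on $\oD\times[\uT,\oT]$. By \eqref{eq:crude} and duality, $\|q_{t/2}(x,\cdot)\|\le n^C$ for $t\ge\uT$. Applying \eqref{eq:crude} again to $q_t(x,\cdot)=Q_{t/2}q_{t/2}(x,\cdot)$ gives $|\nabla_yq_t(x,y)|\le n^C$. Consequently,
\[
\sup_x|L_\sco(x)-L_{\sco'}(x)|\le\oT\,\|\sco-\sco'\|_\infty\big(\|\sco\|_\infty+\|\sco'\|_\infty+n^C\big).
\]

Induction over the layers shows that the networks in $\Phi(L,S)$ are bounded by $n^{CL}$ and are $n^{CL}$-Lipschitz in their parameters. There are at most $n^{CS}$ sparsity patterns. Rounding the parameters towards zero on a grid of mesh $n^{-CL}$, with $C$ large, gives a set $\mathcal N_{L,S}$ with $n^2|\mathcal N_{L,S}|\le n^{C_1LS}$. Each $\sco\in\Phi(L,S)$ has a rounding $\sco'\in\mathcal N_{L,S}$ such that
\[
\sup_x|\mathsf d_\sco(x)-\mathsf d_{\sco'}(x)|\le1/n,\qquad\oT\,\|\sco-\sco'\|_\infty^2\le1/n.
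\]

Let
\[
\Xi=\max_{(L,S)\in\mathcal I}\ \max_{\sco'\in\mathcal N_{L,S}}\Big\{c_1n\Delta(\sco')-\eta\sum_{i=1}^n\mathsf d_{\sco'}(X_{0,i})-C_1LS\log n\Big\}.
\]
Bounding the maximum of exponentials by their sum and using Lemma \ref{lem:exp}, we get $\E\,\e^\Xi\le1$. Hence $\E\,\Xi\le0$. Take $c_{\mathrm{pen}}=1\vee(C_1/\eta)$ and let $\hat\sco'$ be the rounding of $\hat\sco$. For any $(L,S)\in\mathcal I$ and $\sco\in\Phi(L,S)$,
\[
\frac{c_1}\eta\E[\Delta(\hat\sco')]\le\E\big[\mathcal L_n(\hat\sco)-\mathcal L_n(\sco^\circ)+\operatorname{pen}(\hat L,\hat S)\big]+\frac1n\le\mathcal R(\sco)+\operatorname{pen}(L,S)+\frac1n.
\]
The proof is complete because $\Delta(\hat\sco)\le2\Delta(\hat\sco')+2/n$.
\end{proof}

\subsection{Bounding the approximation error}
In view of Theorem \ref{theo:oracle}, we need error $h^{2s}$ from networks with $LS\lesssim h^{-d}/\log n$.

\begin{theorem}\label{theo:approx}
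There are constants $L\in\N$ and $c>0$ such that, for $n$ large and $S=\lceil c\,n^{d/(2s+d)}/\log n\rceil$,
\[
\sup_{p_0\in\mathcal P(s,R,\alpha)}\ \inf_{\sco\in\Phi(L,S)}\mathcal R(\sco)\lesssim h^{2s}.
\]
\end{theorem}

As in \cite{oko23,holk24}, we truncate the density, approximate its evolution and its gradient separately, and divide. We say that a network has \emph{size} $S$ if its depth is at most $C$ and it has at most $CS$ nonzero parameters, each bounded by $n^C$, for a constant $C$. Sizes add, up to a constant factor, under sums of arbitrarily many networks and under boundedly many compositions. The elementary operations (N1)--(N5) used below are listed in Appendix \ref{app:networks}.

\paragraph{Step 1: Truncating the density}
For $s\le d/2$ the density may be unbounded, and its truncation may change sign. The following variant of de Bruijn's identity allows for both. Put $\psi_0(b)=\mathbf 1_{\{b\ge0\}}/(b\vee\beta)$.

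\begin{lemma}\label{lem:stable}
Let $\psi$ be measurable with $0\le\psi\le\psi_0$ and $\psi(b)=1/b$ for $b\ge\beta$. For $g\in L^2(D)$ and $u=Q_tg$,
\[
\int_{\uT}^{\oT}\!\!\int_D|\sco^\circ-\psi(u)\nabla u|^2\bar p_t\dd x\dd t\le\frac{32}{\beta f_{\min}}\|\bar p_0-g\|^2.
\]
\end{lemma}
\begin{proof}
Define $G\in C^1(\R)$ by $G=\log$ on $[\beta,\infty)$, $G''=-\beta^{-2}$ on $(0,\beta)$ and $G''=0$ on $(-\infty,0)$. Then $0<G'\le2/\beta$. For $a\ge2\beta$ and $b\in\R$, let
\[
\Psi(a,b)=\big[a\log a-a+b-aG(b)\big]+\frac4\beta\big[(a-b)^2+(\beta-b)_+^2\big].
\]
This function is convex in $b$, and it vanishes at $b=a$ together with its $b$-derivative. So $\Psi\ge0$.

If $b\ge\beta$, the first bracket is at most $(a-b)^2/b$. If $b<\beta$, then $a\le2(a-b)$ and $\beta-b\le a-b$, so the first bracket is at most $a\log(a/\beta)+2a(\beta-b)/\beta\le8(a-b)^2/\beta$. In either case,
\begin{equation}\label{eq:Psi}
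0\le\Psi(a,b)\le16(a-b)^2/\beta.
\end{equation}

Now take $a=\bar p_t$, $b=u$, $\xi=\nabla a$ and $\zeta=\nabla b$. The gradient of $\Psi$ is locally Lipschitz, and $\zeta=0$ almost everywhere on $\{u\in\{0,\beta\}\}$. Integration by parts therefore gives $\frac{\mathrm d}{\mathrm dt}\int_D\Psi(\bar p_t,u)=-\int_Df\mathcal H$, where
\[
\mathcal H=\frac{|\xi|^2}a-2G'(b)\,\xi\cdot\zeta-aG''(b)|\zeta|^2+\frac8\beta\big(|\xi-\zeta|^2+\mathbf 1_{\{b<\beta\}}|\zeta|^2\big).
\]
For $b\ge\beta$ we have $\mathcal H\ge a|\xi/a-\zeta/b|^2$. For $b<\beta$, the inequality $|\xi||\zeta|\le\frac32(|\xi-\zeta|^2+|\zeta|^2)$ shows that the last term absorbs the second, so $\mathcal H\ge|\xi|^2/a+a\psi_0(b)^2|\zeta|^2$. Thus $\mathcal H\ge\frac a2|\xi/a-\psi(b)\zeta|^2$ almost everywhere. Integrate over $[\uT,\oT]$, and use \eqref{eq:Psi} and the contractivity of $Q_{\uT}$.
\end{proof}

\paragraph{Step 2: Approximating the heat flow by networks}
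We need two lemmas, proved in Appendices \ref{app:regularity} and \ref{app:networks}. The first gives regularity at short times without any compatibility between the initial value and the boundary condition.

\begin{lemma}\label{lem:reg}
Let $0<\eps\le1$, let $g\in C^\infty(\oD)$ satisfy $\|g\|_{H^k}\lesssim\eps^{-k}$ for all $k\ge0$, and let $u=Q_tg$. For every $k\ge0$:
\begin{enumerate}[label=(\roman*)]
\item $\sup_{t>0}\|u(t)\|_{H^k(D_\rho)}\lesssim\rho^{-k}$, uniformly in $0<\rho\le\eps$;
\item $\int_0^1\|\mathcal V^ku(t)\|_{H^1(D)}^2\dd t\lesssim\eps^{-2k}$ for each fixed smooth vector field $\mathcal V$ on $\oD$ that is tangent to $\partial D$.
\end{enumerate}
\end{lemma}

The second says that a function on $N$ cells costs only about $N/\log n$ parameters.

\begin{lemma}\label{lem:box}
Fix $m\in\N$, $\vartheta\in(0,1)$ and $K_0\ge1$. There is $k\in\N$ such that the following holds for every fixed $K\ge1$ and $n$ large. Let $B\subset[-n^{K_0},n^{K_0}]^m$ be an axis-parallel box, cut into $N\le n^{K_0}$ congruent cells with side lengths $\epsilon_1,\dots,\epsilon_m\ge n^{-K_0}$. Let $1\le A'\le n^{K_0}$ and $n^{-K_0}\le\delta\le n^{K_0}$. Suppose that $F$ is smooth in the interior of $B$ and
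\begin{equation}\label{eq:box}
\frac1{|B|}\int_B\Big(F^2+\sum_{i=1}^m\epsilon_i^{2k}|\partial_i^kF|^2\Big)\lesssim(A'\delta)^2.
\end{equation}
Then there is a network $\varphi$ of size $N(A')^\vartheta/\log n+n^\kappa$ that vanishes outside $B$ and satisfies $|\varphi-F|\lesssim\delta$ on $B$, except on a set of measure at most $n^{-K}$.
\end{lemma}

\begin{proposition}\label{prop:flow}
Fix $K\ge1$. Let $\eps\in[1/n,1]$ be a power of two, let $1\le A\le n$, and let $g$ and $u$ be as in Lemma \ref{lem:reg}. Let $v$ be a spatial partial derivative of $u$ of order $e\in\{0,1\}$. For $n$ large there is a network $\varphi$ of size
\[
\eps^{-d}A^\theta/\log n+\eps^{1-d}n^\kappa\log n
\]
such that, outside a set of measure $O(n^{-K})$ in $D\times[\uT,\oT]$,
\begin{equation}\label{eq:accuracy}
|\varphi(x,t)-v(x,t)|\lesssim\frac1A\Big(\frac{\eps}{t\vee\eps^2}\Big)^e.
\end{equation}
\end{proposition}
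\begin{proof}
\emph{Coordinates.} By a fixed finite partition of unity it suffices to treat $\chi v$, where $\chi$ is a smooth cut-off of small support. After an orthogonal change of variables, $x=(y,x_d)$ and $D$ coincides near $\operatorname{supp}\chi$ with $\{x_d>\Gamma(y)\}$. Here $\Gamma$ is smooth with bounded derivatives; if the support lies inside $D$, we take for $\Gamma$ a constant below $D$. Put $r=x_d-\Gamma(y)$. Then $\operatorname{dist}(x,\partial D)\gtrsim r$ on $D\cap\operatorname{supp}\chi$.

Let $U(y,r,t)$ be $\chi v$ in these coordinates, extended by zero. For $t>0$ it is smooth on $\{r\ge0\}$ and supported in $[-b,b]^{d-1}\times[0,b]$, for a fixed integer $b\ge2$.

\emph{Boxes.} We use the products of $[-b,b]^{d-1}$ with the following rectangles, where $\rho$ runs over powers of two. In (b) we take $\eps\le\rho\le1/2$, and in (d) and (e) we take $1/(2n)<\rho\le\eps/2$.
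\[
\begin{array}{c|c|c|c|c|c}
&\text{range of }(r,t)&\text{mesh in }(y,r,t)&N\asymp&\delta&A'\\\hline
\text{(a)}&[0,b]\times[1,\lceil\oT\rceil]&(1,1,1)&\log n&\eps/(A\lceil\oT\rceil)&1/\delta\\
\text{(b)}&[0,b]\times[\rho^2,4\rho^2]&(\rho,\rho,\rho^2)&\rho^{-d}&A^{-1}(\eps/\rho^2)^e&A\rho/\eps\\
\text{(c)}&[\eps,b]\times[0,\eps^2]&(\eps,\eps,\eps^2)&\eps^{-d}&A^{-1}\eps^{-e}&A\\
\text{(d)}&[0,2\rho]\times[\rho^2,4\rho^2]&(\eps,\rho,\rho^2)&\eps^{1-d}&A^{-1}&An^{3/2}\\
\text{(e)}&[\rho,2\rho]\times[0,\rho^2]&(\eps,\rho,\rho^2)&\eps^{1-d}&A^{-1}&An^{3/2}
\end{array}
\]
These $O(\log n)$ boxes have disjoint interiors and cover the support of $U$ for $t\in[\uT,\oT]$. On each of them, $\delta$ is at most a constant times the right side of \eqref{eq:accuracy}.

We check \eqref{eq:box} for $F=U$ and any fixed $k$. Since $\partial_tu=\mathcal Au$, a time derivative costs two space derivatives. By \eqref{eq:smooth}, the left side of \eqref{eq:box} is $O(1)$ in case (a) and $O(\rho^{-2e})$ in case (b). By Lemma \ref{lem:reg}(i), it is $O(\eps^{-2e})$ in case (c).

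In cases (d) and (e), we use \eqref{eq:smooth} and Lemma \ref{lem:reg}(i), respectively. They show that the terms without $y$-derivatives have integral $O(\rho^2\rho^{-2e})=O(1)$ over the box. For the other terms, multiply $\partial_{y_i}=\partial_{x_i}+(\partial_i\Gamma)\partial_{x_d}$ by a cut-off equal to one near $\operatorname{supp}\chi$. This gives a field $\mathcal V$ tangent to $\partial D$. As $\partial_{y_i}$ commutes with the other coordinate derivatives in $(y,r)$,
\[
|\partial_{y_i}^kU|\lesssim\sum_{l\le k}\big(|\mathcal V^lu|+|\nabla\mathcal V^lu|\big).
\]
So $\eps^{2k}\int|\partial_{y_i}^kU|^2\lesssim1$ by Lemma \ref{lem:reg}(ii). The box has volume $\gtrsim\rho^3\gtrsim n^{-3}$, and \eqref{eq:box} follows.

Apply Lemma \ref{lem:box} on each box with $K_0=3$, $\vartheta=\theta$ and $K+1$ in place of $K$, and add the networks. The sum approximates $U$ with the accuracy \eqref{eq:accuracy}, outside a set of measure $O(n^{-K})$. Since $n^{3\theta}=n^\kappa$, its size is bounded by a constant times
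\[
\frac1{\log n}\sum_{\rho\ge\eps}\rho^{-d}(A\rho/\eps)^\theta+\eps^{1-d}n^\kappa\log n\lesssim\frac{\eps^{-d}A^\theta}{\log n}+\eps^{1-d}n^\kappa\log n.
\]

\emph{Return to $x$.} If $d=1$, then $\Gamma$ is a constant and we are done. Otherwise let $K_1=K+d+5$. Apply Lemma \ref{lem:box} to $\Gamma$ on the single cell $[-b,b]^{d-1}$, with $\delta=1/A'=n^{-K_1}$ and $\vartheta=\kappa/K_1$. This gives a network $\hat\Gamma$ of size $n^\kappa$ with $|\hat\Gamma-\Gamma|\lesssim n^{-K_1}$ on that cell, outside a set of measure $n^{-K_1}$. Compose the network for $U$ with the map $(x,t)\mapsto(y,x_d-\hat\Gamma(y),t)$.

This map preserves volume, so the exceptional set keeps its measure. We discard in addition the exceptional $y$ and the points with $|r|\le Cn^{-K_1}$. At the remaining points, the true and the computed values of $r$ have the same sign. By \eqref{eq:crude}, exchanging them changes $U$ by $O(n^{d+2-K_1})=O(n^{-3})$, which is within \eqref{eq:accuracy}.
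\end{proof}

\paragraph{Step 3: Assembling the score}
\begin{proof}[Proof of Theorem \ref{theo:approx}]
Expand $\bar p_0$ as in \eqref{eq:LP}, and put $g=\sum_{j\le J}g_j$ and $u=Q_tg$. Then $\|\bar p_0-g\|\lesssim h^s$. For each $j\le J$, apply Proposition \ref{prop:flow} to $2^{js}g_j$ with
\[
\eps=2^{-j},\qquad A=2^{(J-j)(s+1)}\le n,\qquad K=3d+10.
\]
Multiply the networks by $2^{-js}$ and sum over $j$. We obtain networks $\hat u$ and $\hat v$, approximating $u$ and $\nabla u$, of size
\[
\frac1{\log n}\sum_{j\le J}2^{jd}2^{(J-j)(s+1)\theta}+h^{1-d}n^\kappa(\log n)^2\lesssim\frac{h^{-d}}{\log n}.
\]
Here we used $(s+1)\theta\le1/6$ and $hn^\kappa\le2n^{-\kappa}$.

Note that $2^{-js}/A=h^s2^{-(J-j)}$ and $\int_0^\infty\eps^2(t\vee\eps^2)^{-2}\dd t=2$. Hence, outside a set $E$ of measure $O(n^{-K}\log n)$,
\begin{equation}\label{eq:uv}
|\hat u-u|\lesssim h^s,\qquad|\hat v-\nabla u|\le\omega(t),\qquad\text{where }\int_{\uT}^{\oT}\omega(t)^2\dd t\lesssim h^{2s}.
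\end{equation}
By \eqref{eq:crude}, we may clip $\hat u$ and the coordinates of $\hat v$ to $[-n^{d+3},n^{d+3}]$ without affecting \eqref{eq:uv}.

Let $\psi(b)=\min\{1,(2b/\beta-1)_+\}/(b\vee\beta)$. This function is admissible in Lemma \ref{lem:stable} and vanishes for $b\le\beta/2$. It satisfies
\[
|\psi(b')-\psi(b)|\lesssim|b'-b|\,\psi_0(b)\qquad\text{whenever }|b'-b|\le\beta/2.
\]
By (N3) and (N4), there is a network $\sco$ of size $h^{-d}/\log n$ with $|\sco-\psi(\hat u)\hat v|\le1/n$ everywhere. For $n$ large, we thus have outside $E$ that
\[
|\sco-\psi(u)\nabla u|\lesssim n^{-1}+\omega(t)+h^s\psi_0(u)|\nabla u|.
\]
On $E$ we have $|\sco-\psi(u)\nabla u|^2\bar p_t\lesssim n^{3d+8}$ by \eqref{eq:crude}, so $E$ contributes $O(1/n)$ to the integral. Lemma \ref{lem:stable} and $\int_D\bar p_t=1$ now give
\[
\mathcal R(\sco)\lesssim h^{2s}+h^{2s}\int_{\uT}^{\oT}\!\!\int_D\psi_0(u)^2|\nabla u|^2\bar p_t\dd x\dd t.
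\]
We apply Lemma \ref{lem:stable} once more, with $\psi_0$, and then the energy identity. The last integral is at most
\[
Ch^{2s}+2\int_{\uT}^{\oT}\!\!\int_D\frac{|\nabla\bar p_t|^2}{\bar p_t}\dd x\dd t\le Ch^{2s}+\frac{\|\bar p_0\|^2}{2\beta f_{\min}}\lesssim1.
\]
Finally, (N5) places $\sco$ in $\Phi(L,S)$ for suitable constants $L$ and $c$.
\end{proof}

\subsection{Proof of the main result}
\begin{proof}[Proof of Theorem \ref{theo:main}]
Take $L$ and $S$ from Theorem \ref{theo:approx}. Both are at most $n$ when $n$ is large. Apply Theorem \ref{theo:oracle} with $\mathcal I=\{(L,S)\}$ for (i), where the penalty is constant, and with $\mathcal I=\{1,\dots,n\}^2$ for (ii). Together with Lemma \ref{lem:decomp}, this gives in both cases
\[
\E\big[\TV(p_0,\hat p^{\,\hat\sco})^2\big]\lesssim h^{2s}+\E[\Delta(\hat\sco)]\lesssim h^{2s}+\frac{LS\log n}n\lesssim n^{-\frac{2s}{2s+d}}.
\]
The bound on the acceptance probability is part of Lemma \ref{lem:decomp}.
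\end{proof}

\section{Discussion}\label{sec:discussion}
Theorem \ref{theo:main} shows that neither network training nor reflection costs anything in the total variation rate, even when the smoothness is unknown. For densities bounded away from zero, this holds for the original loss and sampler.

For densities that may vanish, we have changed both slightly. Proposition \ref{prop:lower} shows that, for $s>2$, the unmodified model cannot be proved optimal through its early stopping bias and mean squared score error. It does not show that the unmodified model is suboptimal. We have not decided whether the choice $\gamma=0$, with training over a full class $\Phi(L,S)$, attains the minimax rate on $\mathcal P(s,R,0)$.

As in \cite{holk24}, we assume exact minimisation and exact simulation of the backward process. Our approximating networks rely on weights with of order $\log n$ significant bits, and we make no claim that gradient methods find them. The constants depend on $d$. Besov classes with integrability index below two, which \cite{oko23} treats up to logarithms, and data on lower-dimensional sets are not covered.

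\appendix
\section{A lower bound for the score matching error}\label{app:lower}
\begin{proof}[Proof of Proposition \ref{prop:lower}]
We use the notation of Section \ref{subsec:decomp} with $\gamma=0$. Suppose first that $\uT\ge n^{-2/(4+d)}$. Let $p_0$ be $1/|D|$ plus a small fixed multiple of an eigenfunction for $\lambda_1$. Then $\TV(p_0,p_{\uT})\gtrsim1-\e^{-\lambda_1\uT}\gtrsim n^{-a}$.

Now let $\uT<n^{-2/(4+d)}$, and let $\hat P$ be the law of $Y_T$ under $\mathcal E(\hat\sco)\bP$. By \eqref{eq:Zpi}, data processing and the spectral gap,
\begin{equation}\label{eq:KL}
\KL(p_{\uT}\,\|\,\hat P)\le\KL(p_{\oT}\,\|\,\mu)+\|f\|_\infty\mathcal R(\hat\sco)\lesssim n^{-2}+\mathcal R(\hat\sco).
\end{equation}
We bound the left side from below by a construction in the spirit of \cite{birge86}.

Put $\eps=C_1\sqrt{\uT}\vee n^{-1/(s+d)}$, with $C_1$ to be chosen. Fix a closed cube in $D$ and a density $\phi\in C_c^\infty(D)$ whose support is disjoint from it. The cube contains $N\asymp\eps^{-d}$ disjoint cubes $B_i$ of side $\eps$, and $N\le n$ for $n$ large. Let $\phi_i$ be a rescaled copy of a fixed smooth density, supported within distance $\eps/4$ of the centre of $B_i$. For $\omega\in\{0,1\}^N$, define the density
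\[
p^\omega=\phi+\frac1n\sum_{i=1}^N\omega_i(\phi_i-\phi).
\]
Interpolation between integer orders gives $\|p^\omega\|_{H^s}\lesssim1+n^{-1}\eps^{-d-s}\le2$. So $p^\omega\in\mathcal P(s,R,0)$ for $R$ large.

The coefficients of \eqref{eq:forward} are bounded. By the exponential martingale inequality, the forward process started at the centre of a ball of radius $\rho$ in $D$ leaves that ball by time $t\le c\rho$ with probability at most $2d\,\e^{-c\rho^2/t}$. Given $\delta>0$, we may therefore choose $C_1$ so that at most a fraction $\delta$ of the mass of each $\phi_i$ lies outside $B_i$ at time $\uT$. The mass that reaches the cube from $\phi$ is $o(1/n)$. Writing $P^\omega$ for the law with density $Q_{\uT}p^\omega$, we obtain
\[
\sum_i\Big(\sqrt{nP^\omega(B_i)}-\omega_i\Big)^2\le\sum_i|nP^\omega(B_i)-\omega_i|\le3\delta N.
\]
The Kullback--Leibler divergence dominates the squared Hellinger distance, so
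\[
n\KL(P^\omega\,\|\,\hat P)\ge\frac12\sum_i\Big(\sqrt{n\hat P(B_i)}-\omega_i\Big)^2-3\delta N.
\]

If $\omega$ and $\omega'$ differ in one coordinate, then $\TV(p^\omega,p^{\omega'})=1/n$. The laws of the two samples therefore have common mass at least $(1-1/n)^n\ge1/4$. By Assouad's argument, each term of the last sum has expectation at least $1/16$ on average over $\omega$. With $\delta=1/200$, \eqref{eq:KL} yields
\[
\max_\omega\E[\mathcal R(\hat\sco)]\gtrsim\frac Nn\gtrsim n^{-\frac4{4+d}}\wedge n^{-\frac s{s+d}}=n^{-2a}.\qedhere
\]
\end{proof}

\section{Regularity of the Neumann heat flow}\label{app:regularity}
\begin{proof}[Proof of Lemma \ref{lem:reg}]
(i) By interior parabolic regularity \cite[Chapter III]{lsu}, $u$ is smooth on $D\times[0,\infty)$. Let $\zeta_0=1$. For $1\le l\le k$, choose a Lipschitz cut-off $\zeta_l$ that equals one on $D_{l\rho/k}$, vanishes outside $D_{(l-1/2)\rho/k}$, and satisfies $|\nabla\zeta_l|\lesssim1/\rho$. Put
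\[
E_l=\sum_{|a|=l}\Big(\sup_{t>0}\|\zeta_l\partial^au\|^2+\int_0^\infty\|\zeta_l\nabla\partial^au\|^2\dd t\Big).
\]
The energy identity gives $E_0\lesssim\|g\|^2\lesssim1$. For $|a|=l\ge1$, differentiate the equation and test it with $\zeta_l^2\partial^au$. By Leibniz' rule and Young's inequality,
\[
\frac{\mathrm d}{\mathrm dt}\|\zeta_l\partial^au\|^2+f_{\min}\|\zeta_l\nabla\partial^au\|^2\lesssim\rho^{-2}\sum_{i=1}^l\int_{\operatorname{supp}\zeta_l}|\nabla^iu|^2.
\]
We have $\zeta_{i-1}=1$ on $\operatorname{supp}\zeta_l$ for $i\le l$. Hence $E_l\lesssim\eps^{-2l}+\rho^{-2}\sum_{i<l}E_i$, and $E_l\lesssim\rho^{-2l}$ by induction.

(ii) We use a parameter trick of the kind introduced in \cite{angenent90}. The flow $\Theta_\xi$ of $\mathcal V$ is a smooth family of diffeomorphisms of $\oD$. Put $u_\xi(t)=u(t)\circ\Theta_\xi$. A change of variables gives
\[
\int_DJ_\xi\,\partial_tu_\xi\,\phi+\int_D\nabla\phi\cdot H_\xi\nabla u_\xi=0,\qquad\phi\in H^1(D),
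\]
where $J_\xi=\det\mathrm D\Theta_\xi$ and $H_\xi=J_\xi\,(f\circ\Theta_\xi)\,(\mathrm D\Theta_\xi)^{-1}(\mathrm D\Theta_\xi)^{-\top}$. Let $\mathcal W=L^2(0,1;H^1)\cap H^1(0,1;(H^1)^*)$. The left side above, together with the initial value, defines bounded operators
\[
\mathcal T_\xi\colon\mathcal W\to L^2(0,1;(H^1)^*)\times L^2(D).
\]
They depend smoothly on $\xi$ in operator norm and do not depend on $g$. By Lions' theorem for coercive parabolic problems \cite[Chapter 3]{lionsmagenes}, $\mathcal T_0$ is an isomorphism. So $\mathcal T_\xi^{-1}$ exists and is smooth in $\xi$ near zero, and $u_\xi=\mathcal T_\xi^{-1}(0,g\circ\Theta_\xi)$. Differentiating $k$ times at $\xi=0$ gives
\[
\|\mathcal V^ku\|_{\mathcal W}\lesssim\sum_{l\le k}\|\mathcal V^lg\|\lesssim\eps^{-k}.\qedhere
\]
\end{proof}

\section{Neural network constructions}\label{app:networks}
The identity $x=\sigma(x)-\sigma(-x)$ allows us to compose networks and to equalise their depths. Maxima, minima and continuous piecewise linear functions of one variable are represented exactly. We record five further operations, valid for each fixed $K$ and $n$ large.

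\begin{enumerate}[label=(N\arabic*)]
\item \emph{A function on $\mathbb Z$ with $P$ jumps, whose values and jump locations are bounded by $n^K$, is the restriction of a network of size $P+1$.} Indeed, $\mathbf 1_{\{x\ge a\}}=\sigma(x-a+1)-\sigma(x-a)$ for integers $x$ and $a$.

\item \emph{A network of size $n^\kappa$ computes $\lfloor x\rfloor$ exactly for all $x\in[0,n^K]$ at distance at least $n^{-K}$ from $\mathbb Z$.} Such an $x$ has boundedly many integer digits in base $\lceil n^\kappa\rceil$. Extract the leading digit by a staircase with ramps of width $n^{-K}$, subtract it, and repeat.

\item \emph{A network of size $n^\kappa$ computes $xy$ on $[-n^K,n^K]^2$ with error at most $n^{-K}$.} By scaling and polarisation it suffices to approximate $x^2$ on $[0,1]$ to any fixed polynomial accuracy. Let $\Lambda^i$ be the $i$-th iterate of the tent map. Then $x-x^2=\sum_{i\ge1}4^{-i}\Lambda^i(x)$, see \cite{yarotsky17}. For $r=\lfloor\kappa\log_2n\rfloor$, both $\Lambda^r$ and $\sum_{i\le r}4^{-i}\Lambda^i$ are piecewise linear with at most $n^\kappa$ pieces. Boundedly many compositions of these give the first $Cr$ terms of the series, for any fixed $C$.

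\item \emph{A network of size $n^\kappa$ computes $1/x$ on $[\beta,n^K]$ with error at most $n^{-K}$.} Let $\varrho$ interpolate $1/x$ linearly between the knots $\beta(1+n^{-\kappa/2})^i$. It has $O(n^{\kappa/2}\log n)$ pieces on this interval, and $|1-x\varrho(x)|\le n^{-\kappa/2}$. Now evaluate boundedly many terms of $1/x=\varrho\sum_{i\ge0}(1-x\varrho)^i$ by (N3).

\item \emph{Every network $\R^{d+1}\to\R^d$ of size $S\ge n^\kappa$ belongs to $\Phi(L,\lceil CS\rceil)$ for constants $L$ and $C$.} Let $p=\lceil n^\kappa\rceil$, and let $p^r$ bound all parameters, with $r$ constant. Dividing each $A_i$ by $p^r$ and each $b_i$ by $p^{ri}$ moves the parameters into $[-1,1]$. It also divides the output by a bounded power of $p$. To undo this, append boundedly many copies of the map $x\mapsto\sum_{i=1}^p(\sigma(x)-\sigma(-x))=px$.
\end{enumerate}

\begin{proof}[Proof of Lemma \ref{lem:box}]
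Take an integer $k\ge\max\{6m/\vartheta,\,3K_0m/\kappa\}$. After rescaling, we may assume that the cells are the integer unit cubes of a box with a corner at the origin, that $\delta=1$, and that \eqref{eq:box} holds with constant one. For a cell $\mathsf C$, put
\[
a_{\mathsf C}^2=1+\int_{\mathsf C}\Big(F^2+\sum_i|\partial_i^kF|^2\Big).
\]
Then $\sum_{\mathsf C}a_{\mathsf C}^2\le2N(A')^2\le2n^{3K_0}$.

\emph{A finite description of each cell.} We use adaptive piecewise polynomials, as in \cite{birman67}. Let $\Pi_l$ be the $L^2(\mathsf C)$-projection onto functions that are polynomials of degree less than $k$ in each variable on each of the $2^{lm}$ dyadic subcubes of level $l$. It is a product of $m$ commuting one-dimensional projections, so $\|F-\Pi_lF\|_{L^2(\mathsf C)}\lesssim2^{-lk}a_{\mathsf C}$. Equivalence of norms on polynomials gives $\|\Pi_{l+1}F-\Pi_lF\|_\infty\lesssim2^{-l(k-m/2)}a_{\mathsf C}$. Summing over the levels,
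\[
\|F-\Pi_lF\|_{L^\infty(\mathsf C)}\lesssim2^{-lk/2}a_{\mathsf C},\qquad\|\Pi_lF\|_{L^\infty(\mathsf C)}\lesssim a_{\mathsf C}.
\]

Let $l_{\mathsf C}$ be the least $l\ge0$ with $2^{lk/2}\ge a_{\mathsf C}$. On each subcube of level $l_{\mathsf C}$, expand $\Pi_{l_{\mathsf C}}F$ in the monomials of the variable rescaled to $[0,1]^m$, and round the coefficients to integers. The result $P_{\mathsf C}$ satisfies $\|F-P_{\mathsf C}\|_{L^\infty(\mathsf C)}\lesssim1$, and its coefficients are $O(2^{l_{\mathsf C}k/2})$. So, up to translation, there are at most $2^{c_0w_{\mathsf C}}$ possibilities for $P_{\mathsf C}$ at a given level, where $c_0$ is a constant and $w_{\mathsf C}=4^{l_{\mathsf C}m}$ is called the weight of the cell.

Let $l_*=\max_{\mathsf C}l_{\mathsf C}$. Since $2^{l_{\mathsf C}}\le2a_{\mathsf C}^{2/k}$, the choice of $k$ and Jensen's inequality give
\begin{equation}\label{eq:weights}
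\sum_{\mathsf C}w_{\mathsf C}^{3/2}\lesssim\sum_{\mathsf C}a_{\mathsf C}^\vartheta\lesssim N(A')^\vartheta,\qquad2^{l_*m}\lesssim n^\kappa.
\end{equation}

\emph{A dictionary.} Put $\tau=\kappa\log_2n/(4c_0+4)$ and order the cells lexicographically. Call a cell heavy if $w_{\mathsf C}>\tau$, and light otherwise. We cut the sequence of cells into runs. Each heavy cell is a run by itself. Each maximal stretch of light cells is cut greedily into runs of total weight at most $2\tau$, all but the last having weight at least $\tau$. The number of runs is at most $1+2\sum_{\mathsf C}w_{\mathsf C}/\tau$.

The type of a light run is its sequence of pairs $(l_{\mathsf C},P_{\mathsf C})$, up to translation of the cells. There are at most $2^{2\tau}$ sequences of positive integer weights with sum at most $2\tau$. So there are at most $2^{2\tau}2^{2c_0\tau}=n^{\kappa/2}$ types.

Form a list of cells, the dictionary, by concatenating one light run of each occurring type and all heavy cells. A cell consists of $w_{\mathsf C}^{1/2}$ subcubes of its own level, and $w_{\mathsf C}^{1/2}\le w_{\mathsf C}^{3/2}/\tau$ if it is heavy. The dictionary therefore contains at most
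\[
2\tau n^{\kappa/2}+\sum_{\mathsf C}w_{\mathsf C}^{3/2}/\tau
\]
subcubes. By \eqref{eq:weights}, both this number and the number of runs are $O(N(A')^\vartheta/\log n+n^\kappa)$. The cell at position $\iota$ has a copy at some position $\iota+o(\iota)$ of the dictionary, where the offset $o$ is constant on each run.

\emph{The network.} Number the $2^{l_*m}$ subcubes of level $l_*$ of $[0,1]^m$ from zero in depth-first order. Then every coarser dyadic cube corresponds to an interval of numbers. Given $x\in B$, compute the following quantities in turn.
\begin{enumerate}
\item The vectors $\lfloor x\rfloor$, $z=x-\lfloor x\rfloor$ and $\lfloor2^{l_*}z\rfloor$, by (N2). The position $\iota$ of the cell of $x$ is an affine function of $\lfloor x\rfloor$.
\item The number $\zeta$ of the subcube containing $z$, and the offset $o(\iota)$, by (N1). These require at most $2^{l_*m}$ jumps and one jump per run, respectively.
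\item The $k^m$ coefficients of $P_{\mathsf C}$ near $z$ in the monomials of $z$, by (N1). They are polynomially bounded functions of the integer $2^{l_*m}(\iota+o(\iota))+\zeta$, with at most one jump per subcube in the dictionary.
\item The value of this polynomial at $z$, with error at most one, by (N3).
\end{enumerate}
The resulting network $\tilde\varphi$ has the required size. Its first three stages are exact unless $x$ lies within $n^{-K'}$ of a hyperplane of the level-$l_*$ grid, where $K'$ is any fixed number. There are polynomially many such hyperplanes. For $K'$ large, the excluded set therefore has measure at most $n^{-K}$ in the original coordinates.

Finally, let $\chi$ be a minimum of $m$ trapezoidal functions that vanishes outside $B$ and equals one on $B$ at distance at least $n^{-K'}$ from $\partial B$. For $C$ large, the network $\varphi=(\tilde\varphi\wedge n^C\chi)\vee(-n^C\chi)$ has all the stated properties.
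\end{proof}

\begin{thebibliography}{99}\small
\bibitem{angenent90} S. B. Angenent. Nonlinear analytic semiflows. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 115, 1990.
\bibitem{barron91} A. R. Barron and T. M. Cover. Minimum complexity density estimation. \emph{IEEE Trans. Inform. Theory} 37, 1991.
\bibitem{bartlett98} P. L. Bartlett, V. Maiorov and R. Meir. Almost linear VC-dimension bounds for piecewise polynomial networks. \emph{Neural Comput.} 10, 1998.
\bibitem{birge86} L. Birgé. On estimating a density using Hellinger distance and some other strange facts. \emph{Probab. Theory Related Fields} 71, 1986.
\bibitem{birman67} M. Sh. Birman and M. Z. Solomjak. Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$. \emph{Math. USSR-Sb.} 2, 1967.
\bibitem{dou24} Z. Dou, S. Kotekal, Z. Xu and H. H. Zhou. From optimal score matching to optimal sampling. arXiv:2409.07032, 2024.
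\bibitem{fan25} J. Fan, Y. Gu and X. Li. Optimal estimation of a factorizable density using diffusion models with ReLU neural networks. arXiv:2510.03994, 2025.
\bibitem{fishman23} N. Fishman, L. Klarner, V. De Bortoli, E. Mathieu and M. Hutchinson. Diffusion models for constrained domains. \emph{Trans. Mach. Learn. Res.}, 2023.
\bibitem{fu25} G. Fu and W. S. Lee. Approximation and generalization abilities of score-based neural network generative models for sub-Gaussian distributions. Preprint, 2025.
\bibitem{gao26} Y. Gao and Y. Jiao. Local analyticity and optimal statistical rates for diffusion models. arXiv:2612.10145, 2026.
\bibitem{holk24} A. Holk, C. Strauch and L. Trottner. Statistical guarantees for denoising reflected diffusion models. arXiv:2411.01563, 2024.
\bibitem{holk26} A. Holk, C. Strauch and L. Trottner. Reflected diffusion models adapt to low-dimensional data. arXiv:2603.24495, 2026.
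\bibitem{ito92} S. Itô. \emph{Diffusion Equations}. American Mathematical Society, 1992.
\bibitem{koulischer24} F. Koulischer et al. Dynamic negative guidance of diffusion models. arXiv:2410.14398, 2024.
\bibitem{lsu} O. A. Ladyženskaja, V. A. Solonnikov and N. N. Ural'ceva. \emph{Linear and Quasi-linear Equations of Parabolic Type}. American Mathematical Society, 1968.
\bibitem{lionsmagenes} J.-L. Lions and E. Magenes. \emph{Non-Homogeneous Boundary Value Problems and Applications I}. Springer, 1972.
\bibitem{lions84} P.-L. Lions and A.-S. Sznitman. Stochastic differential equations with reflecting boundary conditions. \emph{Comm. Pure Appl. Math.} 37, 1984.
\bibitem{lou23} A. Lou and S. Ermon. Reflected diffusion models. \emph{ICML}, 2023.
\bibitem{miyatake26} B. Miyatake. Approximation families and the statistical efficiency of denoising score matching. arXiv:2610.36205, 2026.
\bibitem{oko23} K. Oko, S. Akiyama and T. Suzuki. Diffusion models are minimax optimal distribution estimators. \emph{ICML}, 2023.
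\bibitem{ou24} W. Ou and H. Bölcskei. Covering numbers for deep ReLU networks with applications to function approximation and nonparametric regression. Preprint, 2024.
\bibitem{siegel23} J. W. Siegel. Optimal approximation rates for deep ReLU neural networks on Sobolev and Besov spaces. \emph{J. Mach. Learn. Res.} 24, 2023.
\bibitem{skreta25} M. Skreta et al. The superposition of diffusion models using the Itô density estimator. \emph{ICLR}, 2025.
\bibitem{song21ml} Y. Song, C. Durkan, I. Murray and S. Ermon. Maximum likelihood training of score-based diffusion models. \emph{NeurIPS}, 2021.
\bibitem{song21} Y. Song, J. Sohl-Dickstein, D. P. Kingma, A. Kumar, S. Ermon and B. Poole. Score-based generative modeling through stochastic differential equations. \emph{ICLR}, 2021.
\bibitem{vincent11} P. Vincent. A connection between score matching and denoising autoencoders. \emph{Neural Comput.} 23, 2011.
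\bibitem{yakovlev25} K. Yakovlev and N. Puchkin. Generalization error bound for denoising score matching under relaxed manifold assumption. \emph{COLT}, 2025.
\bibitem{yang99} Y. Yang and A. Barron. Information-theoretic determination of minimax rates of convergence. \emph{Ann. Statist.} 27, 1999.
\bibitem{yarotsky17} D. Yarotsky. Error bounds for approximations with deep ReLU networks. \emph{Neural Networks} 94, 2017.
\bibitem{zhang24} K. Zhang, C. H. Yin, F. Liang and J. Liu. Minimax optimality of score-based diffusion models: beyond the density lower bound assumptions. arXiv:2402.15602, 2024.
\bibitem{zhang06} T. Zhang. From $\varepsilon$-entropy to KL-entropy: analysis of minimum information complexity density estimation. \emph{Ann. Statist.} 34, 2006.
\end{thebibliography}
\end{document}
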